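\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,mathrsfs}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\Zt}{\mathscr{Z}}

\title[Peak functions and non completely solvable systems]{Peak functions and non completely solvable\\ systems of complex vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

\subsection*{History and motivation}
After Lewy's discovery \cite{L57} of a linear equation without local solutions, Nirenberg \cite{Nir74} found a smooth complex vector field in $\mathbb{R}^3$ that annihilates only constants, and with it a $CR$ structure that cannot be locally embedded. Jacobowitz and Tr\`eves \cite{JT82,JT83a} obtained non embeddable structures by perturbing $CR$ hypersurfaces with a Lorentzian Levi form. Meziani \cite{mez93} treated a class of structures of higher codimension.

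The general case is the main theorem of Hill and Nacinovich \cite[Theorem~3.3, Corollary~3.4]{HN}. It says that a $CR$ structure of any codimension, Lorentzian at $p_0$, agrees to infinite order at $p_0$ with one for which the differentials $du(p_0)$ of the $\mathcal{C}^1$ $CR$ functions all lie in $\mathbb{C}\eta_0$, for a single real covector $\eta_0$. They reach the sharper conclusion $du(p_0)=0$ in codimension one, and also when there is a suitable singular $CR$ map into a minimal $CR$ manifold \cite[Theorems~4.3 and~5.7]{HN}.

These proofs, like those of \cite{Nir74,JT82} and the recent three dimensional one of Curry \cite{Cu26}, use a method that goes back to \cite{hl56}. Part of the manifold is fibered by circles or spheres that collapse to points along a boundary. The fiber integrals of a solution are shown to be holomorphic, or $CR$, off the support of the perturbation, and then to vanish, by a uniqueness theorem and a connectedness argument. To preserve formal integrability, the perturbations of \cite{HN} are built from Cauchy transforms or by dividing by a $CR$ function. Another line of work \cite{J86,H91,BH17} derives particular non embeddable examples from unsolvable inhomogeneous equations.

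The proof given here needs no fibration, no unique continuation and no singular coefficients. It consists of one integration by parts and one rescaling. Its tool is the pair of peak functions that Andreotti, Fredricks and Nacinovich \cite{AFN81}, following H\"ormander \cite{Ho60}, used to disprove the Poincar\'e lemma. For abstract $CR$ manifolds see \cite{N84} and \cite[\S2]{BH15}; the latter also contains the rescaling that we use. We keep from \cite{Nir74,JT82,HN} the idea of a sequence of bumps, accumulating at $p_0$, that act in the various directions in turn. The step that we have not found in earlier work is to use one of the two peak functions as the \emph{coefficient} of the perturbation.

\subsection*{Contents of the paper}
We prove (Theorem~\ref{thm:main}) that \emph{every $CR$ structure that is Lorentzian at $p_0$ agrees there to infinite order with a $CR$ structure, defined near $p_0$, all of whose $\mathcal{C}^1$ $CR$ functions satisfy $du(p_0)=0$}. The $CR$ dimension and codimension are arbitrary. This contains the three theorems of \cite{HN} quoted above, and shows that the additional hypotheses in the last two can be dropped.

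In \S\ref{sec:1} we replace the given system, up to flat terms, by commuting vector fields $L_1,\dots,L_n$, and we write down functions $f,g$ with nonnegative real parts such that
\[
L_2f=\dots=L_nf=0,\qquad L_1g=0,\qquad f+g=2|x|^2+O(|x|^3).
\]
This material is standard, and proofs are included. The theorem is proved in \S\ref{sec:2}. By the first property, a term $e^{-\lambda f}X$, where $X$ commutes with the $L_j$, can be added to $L_1$ without destroying formal integrability. By the second, integrating the new equation against $e^{-\lambda g}$ removes $L_1u$. By the third, what remains is a Gaussian average of $Xu$ around $p_0$. Beyond calculus, we use only Borel's theorem that every formal power series is the Taylor series of a smooth function.

In \S\ref{sec:3} we deduce the Baire category theorem for a single vector field \cite[Theorem~1.1]{HN}. We do not discuss the cohomological results or the global example of \cite[\S6]{HN}.

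\section{$CR$ structures near a Lorentzian point}\label{sec:1}

\subsection{Definitions}
Let $M$ be a smooth manifold of dimension $m=2n+k$, with $n,k\geq1$. Put $\nu=n+k$ and fix $p_0\in M$. A \emph{$CR$ structure of type $(n,k)$} is a smooth subbundle $\Zt\subset\mathbb{C}TM$ of rank $n$, with $\Zt\cap\overline{\Zt}=0$, whose sections are closed under brackets. A \emph{$CR$ function} is a $\mathcal{C}^1$ function annihilated by these sections. A real covector $\xi\in T^*_{p_0}M$ that annihilates $\Zt_{p_0}$ determines a Hermitian form on $\Zt_{p_0}$, the \emph{Levi form}
\[
\mathfrak{L}_\xi(Z,W)=i\,\xi([Z,\bar W]).
\]
The structure is \emph{Lorentzian} at $p_0$ if some $\mathfrak{L}_\xi$ has one positive and $n-1$ negative eigenvalues.

A function or a vector field is \emph{flat} if its Taylor series at $p_0$ is zero. Two $CR$ structures \emph{agree to infinite order} at $p_0$ if they have local frames whose differences are flat. Their Levi forms at $p_0$ are then the same.

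\subsection{Formal solutions}
Let $\Zt$ be a $CR$ structure of type $(n,k)$. Take coordinates $(\zeta,t)\in\mathbb{C}^n\times\mathbb{R}^k$, centered at $p_0$, such that the $\partial/\partial\bar\zeta_j$ span $\Zt_{p_0}$.

\begin{lem}\label{lem:formal}
There are smooth functions $z_1,\dots,z_\nu$ near $p_0$, with the same $1$-jets at $p_0$ as $\zeta_1,\dots,\zeta_n,t_1,\dots,t_k$, such that $Zz_\mu$ is flat for every $\mu$ and every section $Z$ of $\Zt$.
\end{lem}

\begin{proof}
Let $W_1,\dots,W_n$ be the local frame of $\Zt$ with $W_j\bar\zeta_l=\delta_{jl}$. The brackets $[W_j,W_l]$ are sections of $\Zt$ that annihilate $\bar\zeta_1,\dots,\bar\zeta_n$, so they vanish. If $v$ is one of the functions $\zeta_j,t_l$, set
\[
\hat v=\sum_{\alpha\in\mathbb{N}^n}\frac{(-\bar\zeta)^\alpha}{\alpha!}\,W^\alpha v .
\]
The term of index $\alpha$ vanishes at $p_0$ to order at least $|\alpha|$, so $\hat v$ is a well defined formal power series. In $W_j\hat v$, the term obtained by differentiating $W^\alpha v$ cancels the one obtained by differentiating $(-\bar\zeta)^{\alpha+e_j}$. Hence $W_j\hat v=0$. Since $W_jv(p_0)=0$ for all $j$, the $1$-jet of $\hat v$ is that of $v$. Now apply Borel's theorem.
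\end{proof}

\subsection{A commuting frame}
From now on $\Zt$ is Lorentzian at $p_0$, with covector $\xi$. By linear changes of $\zeta$ and of $t$, made before applying Lemma~\ref{lem:formal}, we arrange that $\xi=dt_k(p_0)$ and that $\mathfrak{L}_\xi$ has the matrix $\mathrm{diag}(2,-2,\dots,-2)$ in the basis $\partial/\partial\bar\zeta_j$. We then use the coordinates
\[
x=(z_1,\dots,z_n,t)\in\mathbb{C}^n\times\mathbb{R}^k,\qquad
|x|^2=|z_1|^2+\dots+|z_n|^2+|t|^2 ,
\]
in which $p_0=0$.

The $m$ forms $dz_1,\dots,dz_\nu,d\bar z_1,\dots,d\bar z_n$ are a frame of $\mathbb{C}T^*M$ near $0$. Let
\[
X_1,\dots,X_\nu,\ L_1,\dots,L_n
\]
be the dual frame. These vector fields \emph{commute}, because their brackets annihilate $z_1,\dots,z_\nu,\bar z_1,\dots,\bar z_n$. Also $L_j(0)=\partial/\partial\bar z_j$. The frame $Z_1,\dots,Z_n$ of $\Zt$ with $Z_j\bar z_l=\delta_{jl}$ is $Z_j=L_j+\sum_\mu(Z_jz_\mu)X_\mu$, so that
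\begin{equation}\label{eq:flat}
Z_j-L_j\ \text{ is flat},\qquad j=1,\dots,n .
\end{equation}

Write $dz_1\wedge\dots\wedge dz_\nu\wedge d\bar z_1\wedge\dots\wedge d\bar z_n=J\,dx$, where $dx$ is the Euclidean volume form. Then $J(0)\neq0$. If $\omega$ is the same product with $d\bar z_1$ omitted, we have $d(v\omega)=\pm(L_1v)J\,dx$. By Stokes' formula,
\begin{equation}\label{eq:stokes}
\int (L_1v)\,J\,dx=0
\end{equation}
for every $\mathcal{C}^1$ function $v$ with compact support in the domain of the frame.

\subsection{Peak functions}
The functions $e^{-\lambda f}$ and $e^{-\lambda g}$ given by the next lemma are the peak functions of \cite{AFN81}.

\begin{lem}\label{lem:peak}
There are smooth functions $f,g$ near $0$ such that
\begin{gather}
L_2f=\dots=L_nf=0,\qquad L_1g=0,\label{eq:p1}\\
\re f\geq\tfrac12|x|^2,\qquad \re g\geq\tfrac12|x|^2,\label{eq:p2}\\
f+g=2|x|^2+O(|x|^3).\label{eq:p3}
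\end{gather}
\end{lem}

\begin{proof}
The function $\rho=\im z_\nu$ is $O(|x|^2)$, and $\xi=dz_\nu(0)$. From $L_lz_\nu=0$ we get $\bar L_lz_\nu=2i\bar L_l\rho$. Using \eqref{eq:flat}, we find
\[
\mathfrak{L}_\xi(Z_j,Z_l)=i\,(L_j\bar L_lz_\nu)(0)
=-2\,\frac{\partial^2\rho}{\partial\bar z_j\,\partial z_l}(0).
\]
This determines the terms $z_l\bar z_j$ in the Taylor expansion of $\rho$. The other quadratic terms form the real part of a complex quadratic polynomial $P(z_1,\dots,z_n,t)$. Since $t_l=z_{n+l}+O(|x|^2)$,
\[
\rho=-|z_1|^2+|z_2|^2+\dots+|z_n|^2+\re P(z_1,\dots,z_\nu)+O(|x|^3).
\]
Put $q=z_{n+1}^2+\dots+z_\nu^2$ and $h=-iz_\nu-P(z_1,\dots,z_\nu)+q$. Both are annihilated by all the $L_j$, and
\[
q=|t|^2+O(|x|^3),\qquad \re h=|x|^2-2|z_1|^2+O(|x|^3).
\]
Therefore
\[
f=h+2z_1\bar z_1,\qquad g=-h+2q+2\sum_{j=2}^nz_j\bar z_j
\]
satisfy \eqref{eq:p1} and \eqref{eq:p3}. Both have real part $|x|^2+O(|x|^3)$, which gives \eqref{eq:p2} near~$0$.
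\end{proof}

\section{A perturbation for which every solution is critical at $p_0$}\label{sec:2}

Let $U$ be an open ball centered at $0$, so small that the objects of \S\ref{sec:1} are defined, and \eqref{eq:p2} holds, on a neighborhood of $\bar U$. Choose a smooth function $\beta:\mathbb{R}\to[0,1]$, not identically zero, with support in $[1,2]$. Extend $X_1,\dots,X_\nu$ to a periodic sequence by $X_{r+\nu}=X_r$. For $r\geq1$ let $\lambda_r=2^{2^r}$, so that $\lambda_{r+1}=\lambda_r^2$, and define
\begin{equation}\label{eq:A}
a_r=\lambda_r^{-r}\,\beta(\lambda_r|z_1|^2)\,e^{-\lambda_rf},
\qquad A=\sum_{r\geq1}a_rX_r .
\end{equation}

\begin{lem}\label{lem:structure}
The vector field $A$ is smooth on $U$ and flat. Near $p_0$, the fields
\begin{equation}\label{eq:new}
L_1-A,\quad L_2,\quad\dots,\quad L_n
\end{equation}
span a $CR$ structure of type $(n,k)$ that agrees with $\Zt$ to infinite order at $p_0$.
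\end{lem}

\begin{proof}
We have $\re f\geq0$, and each differentiation of $a_r$ produces at most one factor $\lambda_r$. Hence $\|a_r\|_{\mathcal{C}^N(\bar U)}\leq C_N\lambda_r^{N-r}$ for every $N$, and the series converges with all its derivatives. Each term vanishes near $0$, so $A$ is flat.

For $j\geq2$ the field $L_j$ annihilates $|z_1|^2$ and $f$, hence every $a_r$. It also commutes with every $X_r$. Thus $[L_j,A]=0$, and the fields \eqref{eq:new} commute. By \eqref{eq:flat} they differ from $Z_1,\dots,Z_n$ by flat terms. In particular they and their conjugates are linearly independent near $p_0$.
\end{proof}

\begin{lem}\label{lem:critical}
If $u$ is of class $\mathcal{C}^1$ and $L_1u=Au$ in a neighborhood of $0$, then $X_\mu u(0)=0$ for $\mu=1,\dots,\nu$.
\end{lem}

\begin{proof}
Take $\chi\in\mathcal{C}_0^\infty(U)$, supported in that neighborhood and equal to $1$ near $0$. Let $r$ be large and write $\lambda=\lambda_r$. All the constants below are independent of $r$. Since $L_1g=0$, formula \eqref{eq:stokes} with $v=\chi ue^{-\lambda g}$ reads
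\begin{equation}\label{eq:id}
\int u\,(L_1\chi)\,e^{-\lambda g}J\,dx+\sum_{s\geq1}I_{r,s}=0,
\qquad I_{r,s}=\int\chi\,a_s\,(X_su)\,e^{-\lambda g}J\,dx .
\end{equation}
Here $|a_s|\leq\lambda_s^{-s}$, and the functions $\chi JX_su$ are uniformly bounded.

If $s<r$, then $|x|^2\geq|z_1|^2\geq1/\lambda_{r-1}=\lambda^{-1/2}$ on $\supp a_s$. For large $r$ we also have $|x|^2\geq\lambda^{-1/2}$ on $\supp L_1\chi$. By \eqref{eq:p2}, the first integral in \eqref{eq:id} and the terms with $s<r$ therefore add up to $O(e^{-\sqrt\lambda/2})$.

If $s>r$, then $|a_se^{-\lambda g}|\leq\lambda^{-2s}$. These terms add up to $O(\lambda^{-2r})$.

It follows that $I_{r,r}=O(e^{-\sqrt\lambda/2}+\lambda^{-2r})$. As $r\leq\log\lambda$, we obtain
\begin{equation}\label{eq:small}
\lambda^{r+m/2}I_{r,r}\longrightarrow0\qquad\text{as }r\to\infty .
\end{equation}

Now let $r\equiv\mu\pmod\nu$, and substitute $x=y/\sqrt\lambda$. Writing $y_1\in\mathbb{C}$ for the first component of $y\in\mathbb{C}^n\times\mathbb{R}^k$, we get
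\[
\lambda^{r+m/2}I_{r,r}
=\int(\chi JX_\mu u)\big(y/\sqrt\lambda\big)\;\beta(|y_1|^2)\;
e^{-\lambda(f+g)(y/\sqrt\lambda)}\,dy .
\]
By \eqref{eq:p2} the integrand is bounded by $Ce^{-|y|^2}$. By \eqref{eq:p3} and dominated convergence, the integral tends to
\[
J(0)\,X_\mu u(0)\int\beta(|y_1|^2)\,e^{-2|y|^2}\,dy .
\]
The last integral is positive and $J(0)\neq0$. So \eqref{eq:small} gives $X_\mu u(0)=0$.
\end{proof}

The two lemmas together give the main result.

\begin{thm}\label{thm:main}
Let $\Zt$ be a smooth $CR$ structure of type $(n,k)$ on $M$, with $n,k\geq1$, Lorentzian at $p_0$. Some neighborhood of $p_0$ carries a smooth $CR$ structure $\Zt'$ of the same type such that:
\begin{enumerate}
\item $\Zt'$ agrees with $\Zt$ to infinite order at $p_0$, and so is Lorentzian there;
\item every $\mathcal{C}^1$ function $u$ that is $CR$ for $\Zt'$ on some neighborhood of $p_0$ has $du(p_0)=0$.
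\end{enumerate}
\end{thm}

\begin{proof}
Let $\Zt'$ be spanned by \eqref{eq:new}. Lemma~\ref{lem:structure} gives (1). If $u$ is as in (2), then all the $L_ju$ vanish at $0$, because $A(0)=0$, and all the $X_\mu u$ vanish at $0$ by Lemma~\ref{lem:critical}. These fields form a frame of $\mathbb{C}TM$, so $du(0)=0$.
\end{proof}

\begin{cor}
No neighborhood of $p_0$, with the structure $\Zt'$, admits a $CR$ immersion of class $\mathcal{C}^1$ into a complex manifold. Thus $\Zt'$ is neither locally $CR$-embeddable at $p_0$ nor completely integrable there in the class $\mathcal{C}^1$.
\end{cor}

\begin{proof}
In holomorphic coordinates the components of such a map are $CR$ functions, so its differential would vanish at $p_0$.
\end{proof}

\section{The case of a single equation}\label{sec:3}

In this section $M$ is any smooth manifold of dimension $m\geq3$ with a countable base, and $\mathfrak{X}^{\mathbb{C}}(M)$ is the Fr\'echet space of its smooth complex vector fields.

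\begin{thm}\label{thm:baire}
Let $\mathfrak{E}$ be the set of those $L\in\mathfrak{X}^{\mathbb{C}}(M)$ for which $Lu=0$ has, on some open set and for some $\epsilon>0$, a solution of class $\mathcal{C}^{1+\epsilon}$ with $du\not\equiv0$. Then $\mathfrak{E}$ is a countable union of nowhere dense sets.
\end{thm}

This is what is proved in \cite[Theorem~1.1]{HN}; see also \cite{JT83b,mez93}. The words ``nowhere dense'' in the statement there must be read in this sense. Indeed $\mathfrak{E}$ itself is dense, since by the Cauchy--Kowalevski theorem it contains every field that is nonzero and real analytic in some chart.

\begin{lem}\label{lem:dense}
For $p_0\in M$, let $\mathfrak{D}(p_0)$ be the set of fields $L$ such that every $\mathcal{C}^1$ solution of $Lu=0$ near $p_0$ has $du(p_0)=0$. Then $\mathfrak{D}(p_0)$ is dense in $\mathfrak{X}^{\mathbb{C}}(M)$.
\end{lem}

\begin{proof}
Linear dependence of $Z,\bar Z,[Z,\bar Z]$ at $p_0$ is a real algebraic condition on the $1$-jet of $Z$, and Lewy's operator $\partial/\partial\bar\zeta-i\zeta\,\partial/\partial t_1$ does not satisfy it. So it suffices to approximate a field $Z$ for which these three vectors are independent. Near $p_0$ such a field spans a Lorentzian $CR$ structure of type $(1,m-2)$. The structure given by Theorem~\ref{thm:main} has a generator $Z'$ with $Z'-Z$ flat. Let $\chi\in\mathcal{C}^\infty_0(\mathbb{R}^m)$ equal $1$ near $0$. For small $\delta>0$ the field
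\[
Z+\chi(x/\delta)\,(Z'-Z)
\]
is defined on $M$ and equals $Z'$ near $p_0$, so it lies in $\mathfrak{D}(p_0)$. By flatness it tends to $Z$ in $\mathfrak{X}^{\mathbb{C}}(M)$ as $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:baire}]
We conclude with the category argument used in \cite{HN}. Choose closed coordinate balls $B_1,B_2,\dots$, with centers $p_1,p_2,\dots$, such that every nonempty open set contains one of them. For $j,N\geq1$, let $\mathfrak{E}_{j,N}$ consist of the fields $L$ for which $Lu=0$ has a solution on $B_j$ with
\[
\|u\|_{\mathcal{C}^{1+1/N}(B_j)}\leq N,\qquad |du(p_j)|\geq1/N .
\]
By the Ascoli--Arzel\`a theorem $\mathfrak{E}_{j,N}$ is closed. It does not meet $\mathfrak{D}(p_j)$, so it is nowhere dense by Lemma~\ref{lem:dense}. If $L\in\mathfrak{E}$, with solution $u$, then the open set $\{du\neq0\}$ contains some $B_j$, and $L\in\mathfrak{E}_{j,N}$ for large $N$.
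\end{proof}

\end{document}
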